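# Existence of magic angles of every order for strongly relaxed twisted bilayer graphene

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bistritzer-MacDonald (BM) model of twisted bilayer graphene with lattice relaxation. The layers minimize an elastic plus stacking energy, the strain-induced vector potential is included, and the ratio of AA to AB tunneling is arbitrary. We prove that, in the limit of strong relaxation, minimizers converge to the triangular pattern of AB and BA domains and the Hamiltonian converges in norm resolvent sense to a chiral model. We then solve this model exactly. Its magic parameters $\alpha_n$ are the reciprocals of the eigenvalues of two explicit positive Hankel matrices. They are all real, they alternate between simple and double, and $\log\alpha_n\sim\pi\sqrt{n/3}$. It follows that, for every $n$ and sufficiently strong relaxation, the non-chiral model has an $n$th magic angle. There the Fermi velocity vanishes exactly, and the central bands are isolated by a gap of order one while their width tends to zero. The same method determines the magic angles of every symmetric tunneling potential supported in the AB domains, and shows that any finite set of magic angles occurs for some smooth potential.

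## I. INTRODUCTION

### A. Outline

Bistritzer and MacDonald [1] predicted that the Fermi velocity of twisted bilayer graphene vanishes at a sequence of "magic" twist angles. Tarnopolsky, Kruchkov and Vishwanath (TKV) [2] showed that the central bands become exactly flat at such angles if tunneling between like sublattices (AA tunneling) is switched off. The usual reason given for this "chiral" approximation is lattice relaxation: the layers deform so as to avoid AA stacking, and at small angles they form triangular AB and BA domains [3, 4].

The mathematical theory of magic angles has mostly concerned rigid layers. Watson and Luskin [5] gave a computer-assisted proof that the chiral model has a first magic angle, and raised the questions of higher magic angles, of other tunneling potentials, and of the non-chiral model. Becker, Embree, Wittsten and Zworski [6] characterized magic parameters as reciprocal eigenvalues of a non-normal operator. Becker, Humbert and Zworski [7–9] proved that the first one is simple, that there are infinitely many in the complex plane, and that degenerate ones occur. Becker, Quinn, Tao, Watson and Yang [10] showed that magic angles persist under small AA tunneling. The distribution of real magic angles for general potentials is part of Open Problem 1 in Zworski's survey [11]; see also [12].

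Continuum models with relaxation have been derived in [13–15]. Kong, Luskin and Watson [16] have recently justified such a model from tight binding when relaxation is of order one. They also identified a strong relaxation, or Allen-Cahn, regime, derived the chiral approximation there formally, and left its rigorous treatment open. The domain walls of that regime were analyzed in [17].

In this work we take the relaxed continuum model as our starting point and analyze this regime. We prove that relaxation does produce a chiral model, although with a piecewise constant potential in place of that of TKV (Theorem II.1). We determine all magic angles of the limit (Theorems II.2 and II.3). We deduce that the relaxed model itself, with any amount of AA tunneling, has arbitrarily many magic angles, each with isolated and nearly flat bands (Theorem II.4).

There are two difficulties. The first is that the limit is singular. AA tunneling keeps its full strength at the corners of the domains, and the vector potential diverges on the walls. We control both with an identity which writes the mechanical energy as a topological constant plus nonnegative terms. The second is that magic angles solve a non-self-adjoint eigenvalue problem. In the limit, however, one component of a zero mode is holomorphic in each domain. After mapping a domain to the disc, the matching conditions become an equation for a real Hankel matrix, which is self-adjoint. The limits of the method are discussed in Remarks II.1–II.3.

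### B. Use of computation

None of the proofs is computer-assisted.

## II. STATEMENT OF RESULTS

### A. The relaxed Bistritzer-MacDonald model

We use the units of [5], identify $\mathbb R^2$ with $\mathbb C$, and write a dot for the real inner product. Let
$$\omega=e^{2\pi i/3},\qquad e_j=\omega^{j-1},\qquad q_j=-ie_j\quad(j=1,2,3),\qquad \ell=\frac{4\pi}{3\sqrt3},\qquad p=\frac{3\ell}2 .$$
The moiré lattice $\Lambda$ is generated by $a_{1,2}=\frac{2\pi}3(\pm\sqrt3+i)$. It has fundamental cell $\Omega$ and reciprocal lattice $\Lambda^*$, and $e_j\cdot\Lambda=p\mathbb Z$. We set $\chi(\gamma)=e^{iq_1\cdot\gamma}$ for $\gamma\in\Lambda$. The AB and AA tunneling functions are
$$U(z)=\sum_{j=1}^3e_je^{-iq_j\cdot z},\qquad V(z)=\sum_{j=1}^3e^{-iq_j\cdot z}.$$
The function $W=U$ satisfies
$$W(z+\gamma)=\overline{\chi(\gamma)}\,W(z),\qquad W(\omega z)=\omega W(z),\qquad W(\bar z)=\overline{W(z)}. \tag{1}$$
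So does $V$, except that $V(\omega z)=V(z)$. The zeros of $V$ are the AB stackings $\ell+\Lambda$ and the BA stackings $-\ell+\Lambda$. Note that $U(\ell)=3$ and $U(-\ell)=0$.

The deformed bilayer is described by a *disregistry field* $d\in H^1_{loc}(\mathbb C;\mathbb C)$, which gives the local stacking at $z$. We require $d(z)-z$ to be $\Lambda$-periodic with mean zero; the second condition only fixes the origin. Rigid layers correspond to $d(z)=z$. The mechanical energy is [3]
$$\mathcal E_\epsilon(d)=\int_\Omega\frac\epsilon2\Big(|\nabla d|^2+\nu\,(\operatorname{curl}d)^2\Big)+\frac1{2\epsilon}|V(d)|^2 . \tag{2}$$
Up to a constant, the first term is the linear elastic energy of the relative displacement of the layers, which is proportional to $i(d-z)$. The constant $\nu\ge0$ is fixed by the Lamé parameters. The second term is the standard first-harmonic stacking energy, since $|V(d)|^2=3+2\sum_{j<k}\cos((q_j-q_k)\cdot d)$. The parameter $\epsilon$ is the domain wall width in moiré units. Strong relaxation means $\epsilon\to0$.

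**Definition II.1.** A disregistry field is *symmetric* if $d(\omega z)=\omega d(z)$, $d(-z)=-d(z)$ and $d(\bar z)=\overline{d(z)}$. A *relaxed family* is a family of smooth disregistry fields with $\mathcal E_\epsilon(d_\epsilon)\le\min\mathcal E_\epsilon+O(\epsilon)$.

Minimizers exist by the direct method and are smooth by elliptic regularity. The same holds for minimizers among symmetric fields, which are critical points because $\mathcal E_\epsilon$ is invariant under the symmetries.

For $d=d_\epsilon$, the relaxed BM Hamiltonian acts on $\psi=(\psi^A,\psi^B)=(\psi^A_1,\psi^A_2,\psi_1^B,\psi_2^B)$, where letters label sublattices and numbers label layers. It is
$$H^\alpha_\epsilon=\begin{pmatrix}\kappa\alpha\mathsf V&D^\dagger\\ D&\kappa\alpha\mathsf V\end{pmatrix},\quad D=\begin{pmatrix}-2i\bar\partial+A&\alpha U(d)\\ \alpha U(-d)&-2i\bar\partial-A\end{pmatrix},\quad \mathsf V=\begin{pmatrix}0&V(d)\\ \overline{V(d)}&0\end{pmatrix}. \tag{3}$$
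Here $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$, and $A=-2i\beta\ell^{-1}\partial\bar d$ is the vector potential induced by strain. The parameter $\alpha\ge0$ is proportional to the inverse twist angle, $\kappa$ is the ratio of AA to AB tunneling, and $\beta$ is the strain coupling. Throughout, $\kappa,\beta\in\mathbb R$ and $\nu\ge0$ are fixed and arbitrary.

For $k\in\mathbb R^2$, let $L^2_k$ be the space of locally square integrable functions whose components satisfy
$$\psi_1(z+\gamma)=e^{ik\cdot\gamma}\psi_1(z),\qquad\psi_2(z+\gamma)=e^{ik\cdot\gamma}\chi(\gamma)\psi_2(z)\qquad(\gamma\in\Lambda).$$
We use this notation for both two- and four-component functions. The moiré $K$ point is $k=0$, and we write $L^2_K=L^2_0$. For symmetric $d_\epsilon$, the signed Fermi velocity $v_\epsilon(\alpha)$ at this point is given in Definition III.1.

### B. The chiral model as the limit of strong relaxation

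For a bounded function $W$ satisfying (1), the chiral model with potential $W$ is
$$H^\alpha_W=\begin{pmatrix}0&D_W^{\alpha\dagger}\\ D_W^\alpha&0\end{pmatrix},\qquad D^\alpha_W=\begin{pmatrix}-2i\bar\partial&\alpha W(z)\\ \alpha W(-z)&-2i\bar\partial\end{pmatrix}.$$
We call $\alpha\in\mathbb C$ *magic* for $W$ if $D_W^\alpha$ has a nonzero kernel in every $L^2_k$. It has *multiplicity* $m$ if all these kernels have dimension $m$.

Let $\Delta$ be the open equilateral triangle with vertices $0,a_1,-a_2$. Its center is $\ell$. The AB domains $\Delta+\gamma$ and the BA domains $-\Delta+\gamma$ tile the plane. On $\pm\Delta+\gamma$ we define
$$d_0=\pm\ell+\gamma,\qquad\phi_0=\mp\beta/2 .$$
Then $V(d_0)=0$, and $U_0:=U(d_0)$ equals $3$ on $\Delta$ and $0$ on $-\Delta$. Let $\mathcal G_0=\operatorname{diag}(e^{\phi_0},e^{-\phi_0},e^{-\phi_0},e^{\phi_0})$, and define the self-adjoint operator
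$$H_0^\alpha=\mathcal G_0\,H_{U_0}^{e^{-\beta}\alpha}\,\mathcal G_0,\qquad\text{with domain }\mathcal G_0^{-1}H^1 .$$

**Theorem II.1.** *The minimizers of $\mathcal E_\epsilon$ among symmetric fields form a relaxed family. For every relaxed family, symmetric or not, $d_\epsilon\to d_0$ in $L^1(\Omega)$ and*
$$\sup_k\big\|(H_\epsilon^\alpha-i)^{-1}-(H_0^\alpha-i)^{-1}\big\|_{L^2_k\to L^2_k}\to0$$
*as $\epsilon\to0$, uniformly for bounded $\alpha$.*

### C. Exact solution of the limit and existence of magic angles

We call $W$ a *domain potential* if it is bounded, satisfies (1), and vanishes on $-\Delta$. Let $w$ be the conformal map from $\Delta$ to the unit disc with $w(\ell)=0$ and $w'(\ell)>0$. Define
$$c_n=\frac1{2\pi}\int_\Delta W\,w^{3n}w',\qquad\Gamma=(c_{j+k})_{j,k\ge0},\qquad\widetilde\Gamma=(c_{j+k+1})_{j,k\ge0}. \tag{4}$$
We will see that these Hankel matrices are real and Hilbert-Schmidt.

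**Theorem II.2.** *The magic parameters of a domain potential are exactly the numbers $\pm1/\lambda$, where $\lambda$ is a nonzero eigenvalue of $\Gamma$ or $\widetilde\Gamma$. In particular they are all real. For any $N\ge0$ and $0<t_1<\dots<t_N$, there is a smooth nonzero domain potential whose magic parameters are exactly $\pm t_1,\dots,\pm t_N$.*

Thus the symmetries (1) alone imply no quantization rule, nor even that a magic angle exists. For $U_0$ the matrices are explicit. Let
$$h_n=\frac{2\sqrt3\,\pi}{B(\frac13,\frac13)}\;\frac{(2/3)_n}{n!\,(3n+1)},$$
where $B$ is the beta function and $(a)_n=a(a+1)\cdots(a+n-1)$. Let $1/\alpha_{2n-1}$ and $1/\alpha_{2n}$ be the $n$th largest eigenvalues of $(h_{j+k})$ and $(h_{j+k+1})$ respectively. Set $m_n=1$ for odd $n$ and $m_n=2$ for even $n$.

**Theorem II.3.** *The sequence $0<\alpha_1<\alpha_2<\cdots$ is infinite and strictly increasing. The magic parameters of $U_0$ are exactly $\pm\alpha_n$, and $\alpha_n$ has multiplicity $m_n$. Moreover $0.42<\alpha_1<0.49$,*
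$$\sum_n\frac1{\alpha_n}=\frac{2\pi}{\sqrt3},\qquad\sum_n\frac{m_n}{\alpha_n^2}=\sqrt3\,\pi,\qquad\lim_{n\to\infty}\frac{\log\alpha_n}{\sqrt n}=\frac\pi{\sqrt3}. \tag{5}$$

We can now state and prove the main result.

**Theorem II.4.** *Let $d_\epsilon$ be a relaxed family, and let $n\ge1$.*

1. *There is $g_n>0$ with the following property. If $\alpha(\epsilon)\to e^\beta\alpha_n$, then for small $\epsilon$ and every $k$, the operator $H_\epsilon^{\alpha(\epsilon)}$ has exactly $2m_n$ eigenvalues in $[-g_n,g_n]$ on $L^2_k$. These eigenvalues tend to zero uniformly in $k$.*
2. *Suppose the $d_\epsilon$ are symmetric. Then for small $\epsilon$ there is $\alpha_n(\epsilon)$ with*
$$v_\epsilon(\alpha_n(\epsilon))=0,\qquad\alpha_n(\epsilon)\to e^\beta\alpha_n .$$
*A compact subset of $[0,\infty)$ which avoids all the points $e^\beta\alpha_j$ contains no zero of $v_\epsilon$ for small $\epsilon$.*

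*Proof.* On each $L^2_k$ the operator $D_{U_0}^\alpha$ has index zero. By Theorem II.3, at $\alpha=e^\beta\alpha_n$ the kernel of $H_0^\alpha$ therefore has dimension $2m_n$ for every $k$. Eigenvalues are continuous and periodic in $k$, so the remaining ones stay outside some interval $[-2g_n,2g_n]$. Part 1 now follows from Theorem II.1.

For part 2, we work in the rotation-invariant subspace $L^2_{K,1}$ of Section III A and let $\alpha$ range over a compact interval. By Propositions III.2 and IV.2, zero is a simple eigenvalue of $H_0^\alpha$ in this space for every $\alpha$. By continuity it is isolated uniformly in $\alpha$. Hence, for small $\epsilon$, $H_\epsilon^\alpha$ has exactly one eigenvalue in a fixed interval centered at zero. That eigenvalue is zero by Proposition III.1. Its eigenprojection is continuous in $\alpha$ and converges uniformly as $\epsilon\to0$. So $v_\epsilon$ is defined and continuous, and it converges uniformly to the velocity $v_0$ of $H_0^\alpha$.

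The zero mode of $H_0^\alpha$ is $\mathcal G_0^{-1}(u,0)$, where $D_{U_0}^{e^{-\beta}\alpha}u=0$. Since $\phi_0$ is odd, Proposition III.2 gives $v_0=|\Omega|\,u_1(\ell)u_1(-\ell)$, and both factors are real. By Proposition IV.2, this product vanishes exactly at the points $e^\beta\alpha_n$ and changes sign at each of them. The intermediate value theorem completes the proof. ∎

**Remark II.1 (Varying the twist angle).** In a given material, changing the twist angle changes both $\alpha$ and $\epsilon$, with $\delta=\alpha\epsilon$ fixed. Suppose the symmetric fields $d_\epsilon$ depend continuously on $\epsilon$ in $C^1$, as do the explicit ones of Appendix B. The proof above then applies to $\alpha\mapsto v_{\delta/\alpha}(\alpha)$. It gives any prescribed number of magic twist angles once the material constant $\delta$ is small enough.

**Remark II.2 (Range of validity).** We obtain no explicit threshold for $\epsilon$, and the threshold depends on $n$. Graphene near $1.1^\circ$ has relaxation of order one [16], so our results concern an asymptotic regime rather than those parameter values. They say nothing about rigid layers, or about zero twist angle at fixed $\delta$.

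**Remark II.3 (Effects left out).** We do not justify (3) from an atomistic model as $\epsilon\to0$. We also omit the scalar potential induced by strain, out-of-plane motion, and higher harmonics in the tunneling and stacking energy.

### D. Structure of paper

Section III treats symmetries and zero modes. We prove Theorems II.2 and II.3 in Section IV, and Theorem II.1 in Section V. Appendices A and B contain two ingredients of Section V. Appendix C proves the limit in (5), and Appendix D constructs potentials with prescribed magic angles.

## III. SYMMETRIES AND ZERO MODES

### A. Symmetries and the Fermi velocity

On $L^2_K$ define
$$\mathcal R\psi(z)=\big(\psi^A(\omega z),\,\bar\omega\psi^B(\omega z)\big),\qquad\mathcal T\psi(z)=\big(\overline{\psi^B(-z)},\,\overline{\psi^A(-z)}\big),$$
$$\mathcal Q\psi(z)=\operatorname{diag}(1,-1,1,-1)\,\overline{\psi(\bar z)},$$
and let $L^2_{K,1}=\ker(\mathcal R-1)$.

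**Proposition III.1.** *If $d_\epsilon$ is symmetric, then $H_\epsilon^\alpha$ commutes with $\mathcal R$ and $\mathcal T$ and anticommutes with $\mathcal Q$. So does $H_0^\alpha$. The antiunitary involution $\mathcal Q$ preserves $L^2_{K,1}$, so the spectrum in that space is symmetric about zero.*

*Proof.* The functions $U(d)$ and $V(d)$ have the same symmetries as $U$ and $V$, and $V(d(-z))=\overline{V(d(z))}$. Differentiating the symmetries of $d$ gives
$$A(\omega z)=\omega A(z),\qquad A(-z)=A(z),\qquad\overline{A(\bar z)}=-A(z).$$
The claims follow by substitution in (3). For $H_0^\alpha$ one also uses that $\mathcal G_0$ commutes with all three operators. ∎

**Definition III.1.** Suppose zero is a simple eigenvalue of $H_\epsilon^\alpha$ on $L^2_{K,1}$. Let $\psi$ be a normalized eigenfunction with $\mathcal Q\psi=\psi$; it is unique up to sign. The signed Fermi velocity is
$$v_\epsilon(\alpha)=\int_\Omega\psi^A_1(z)\psi^A_1(-z)+\psi^A_2(z)\psi^A_2(-z).$$

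This is real because $\mathcal Q\psi=\psi$. Its modulus is the velocity of [2, 5], for the following reason. Passing to momentum $k\in\mathbb C$ adds $k$ to $D$. By rotation symmetry, this perturbation has vanishing diagonal entries in the orthonormal pair $\psi,\mathcal T\psi$, and its off-diagonal entries are $kv_\epsilon$ and $\bar kv_\epsilon$. When this pair spans the kernel in $L^2_K$, the central bands are therefore $\pm|v_\epsilon||k|+O(|k|^2)$. By part 1 of Theorem II.4, this is the case at $\alpha_n(\epsilon)$ for odd $n$.

### B. Zero modes of the chiral model

Let $W$ be bounded and satisfy (1). The equation $D_W^\alpha u=0$ reads
$$\bar\partial u_1=-\tfrac{i\alpha}2W(z)\,u_2,\qquad\bar\partial u_2=-\tfrac{i\alpha}2W(-z)\,u_1 . \tag{6}$$
Let $\mathcal K_\alpha$ be the space of solutions in $L^2_K$ with $u(\omega z)=u(z)$. The rotation about $\ell$ is $\rho z=\ell+\omega(z-\ell)=\omega z-a_2$, and $\chi(a_2)=\bar\omega$. Hence every $u\in\mathcal K_\alpha$ satisfies
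$$u_1(\pm\rho z)=u_1(\pm z),\qquad u_2(\pm\rho z)=\omega^{\pm1}u_2(\pm z). \tag{7}$$
In particular $u_2(\pm\ell)=0$. For smooth potentials, the arguments in the next proposition are due to TKV [2] and to Becker, Humbert and Zworski [8, 9]. We include them because $U_0$ is discontinuous.

**Proposition III.2.** *Let $\alpha\in\mathbb C$.*

1. *We have $\dim\mathcal K_\alpha\ge1$. If equality holds, then zero is a simple eigenvalue of $H_W^\alpha$ on $L^2_{K,1}$.*
2. *For nonzero $u\in\mathcal K_\alpha$,*
$$u_1(z)u_1(-z)+u_2(z)u_2(-z)\equiv u_1(\ell)u_1(-\ell),$$
*and $\alpha$ is magic if and only if this number is zero.*
3. *Suppose $\mathcal K_\alpha=\mathbb Cu$. If $u_1(\ell)=0\ne u_1(-\ell)$, the multiplicity is one. If $u_1(-\ell)=0\ne u_1(\ell)$, it is two.*

*Proof.* Solutions of (6) lie in $W^{1,q}_{loc}$ for all $q<\infty$, so they are continuous. On a small disc, the contraction mapping theorem gives an invertible matrix solution, and every solution is this matrix times a holomorphic vector. Thus the zeros of a nonzero solution are isolated. Near a zero, $u=(z-z_0)^m\tilde u$, where $\tilde u$ is a solution with $\tilde u(z_0)\ne0$.

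If $u\in L^2_k$ and $u'\in L^2_{k'}$ are solutions, then $\det(u,u')$ is entire and bounded, hence constant. It vanishes unless $k+k'+q_1\in\Lambda^*$.

(1) In $L^2_K$, the operator $D_W^\alpha$ maps functions with $u(\omega z)=u(z)$ to functions with $u(\omega z)=\omega u(z)$. This restriction is Fredholm, with index independent of $\alpha$. At $\alpha=0$ its kernel is spanned by $(1,0)$ and its cokernel is trivial, so the index is one. The kernel of $H_W^\alpha$ on $L^2_{K,1}$ is the direct sum of the kernel and the cokernel.

(2) The function $u^\sharp(z)=(u_2(-z),-u_1(-z))$ is a solution in $L^2_{-q_1}$, and the left side of the identity is $-\det(u,u^\sharp)$. Evaluating at $\ell$ proves the identity.

If the constant is nonzero, then $u$ and $u^\sharp$ are independent at every point. A solution $u'$ with $k\notin\{0,-q_1\}+\Lambda^*$ has zero determinant with both, so $u'=0$.

If the constant is zero, then $u$ vanishes at $\ell$ or $-\ell$. Let $m\ge1$ be the number of zeros of $u$ per cell, counted with order. Every solution $u'\in L^2_k$ has $\det(u,u')=0$. So the solutions in $L^2_k$ are exactly the products $fu$, where $f$ is meromorphic, $f(z+\gamma)=e^{ik\cdot\gamma}f(z)$, and the poles of $f$ are cancelled by the zeros of $u$. By the Riemann-Roch theorem this space has dimension $m$. Thus $\alpha$ is magic with multiplicity $m$.

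(3) Let $\wp$ be the Weierstrass function of $\Lambda$. Then $\wp'(\omega z)=\wp'(z)$, and $\wp'$ has a triple pole at $0$. For $z_0\notin\Lambda$, the zeros of $\wp'-\wp'(z_0)$ modulo $\Lambda$ are $z_0,\omega z_0,\omega^2z_0$. They are distinct unless $z_0\in\pm\ell+\Lambda$, where there is a triple zero.

The zero set of $u$ is rotation invariant, and the order of $u$ at $0$ is a multiple of three. Suppose $u$ vanished at a point $z_0\notin\pm\ell+\Lambda$, or to order at least three at $z_0=\pm\ell$. Then $\wp'u$ (if $z_0\in\Lambda$) or $u/(\wp'-\wp'(z_0))$ (otherwise) would be a second independent element of $\mathcal K_\alpha$. So $u$ vanishes only at $\pm\ell+\Lambda$, and to order at most two. By (7), the order is congruent modulo three to $0$ or $1$ at $\ell$, and to $0$ or $2$ at $-\ell$. This determines $m$. ∎

## IV. EXACT SOLUTION FOR DOMAIN POTENTIALS

### A. Reduction to Hankel matrices

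Let $W$ be a domain potential. The map $w$ satisfies $w(\rho z)=\omega w(z)$ and $w(\bar z)=\overline{w(z)}$, and it extends analytically across $\partial\Delta$ by reflection. By (1), the $c_n$ are real. The functions $w^jw'$ are orthogonal in $L^2(\Delta)$, with squared norms $\pi/(j+1)$. Bessel's inequality gives $\sum(3n+1)c_n^2<\infty$, so $\Gamma$ and $\widetilde\Gamma$ are Hilbert-Schmidt.

Let $S$ be the right shift on square-summable sequences, and let $\delta_0=(1,0,0,\dots)$ and $c=\Gamma\delta_0$. Then
$$\widetilde\Gamma=S^*\Gamma=\Gamma S,\qquad\widetilde\Gamma^2=S^*\Gamma^2S=\Gamma^2-cc^\top . \tag{8}$$

**Proposition IV.1.** *There is an injective linear map $u\mapsto y$ from $\mathcal K_\alpha$ to square-summable sequences such that*
$$(1-\alpha^2\Gamma^2)\,y=\mu\,\delta_0,\qquad\mu=u_1(\ell),\qquad y_0=u_1(-\ell). \tag{9}$$

*Proof.* For $z\in\Delta$ we have $W(-z)=0$. By (6), $u_2(z)$ and $u_1(-z)$ are holomorphic in $\Delta$, and they are continuous up to the boundary. By (7), there are square-summable sequences $x,y$ with
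$$u_2(z)=\sum_{n\ge0}x_nw^{3n+1},\qquad u_1(-z)=\sum_{n\ge0}y_nw^{3n}\qquad(z\in\Delta).$$
In particular $y_0=u_1(-\ell)$.

On the vertical side of $\Delta$ we have $z+\bar z=2p$. Since $2p=a_1-a_2\in\Lambda$ and $\chi(2p)=1$, it follows that $u_1(z)=u_1(-\bar z)$ and $u_2(-z)=u_2(\bar z)$ there. Therefore, as Fourier series on $|w|=1$,
$$u_1(z)=\sum_{n\ge0}y_n\bar w^{3n},\qquad u_2(-z)=\sum_{n\ge0}x_n\bar w^{3n+1} \tag{10}$$
on that side. By (7), the two sides of each identity transform alike under $\rho$. So (10) holds on all of $\partial\Delta$.

For $f\in W^{1,q}$ with $q>2$, and $j\ge-1$, the Cauchy-Pompeiu formula gives
$$\frac1{2\pi i}\oint_{\partial\Delta}f\,w^j\,dw=\frac1\pi\int_\Delta(\bar\partial f)\,w^jw'+\delta_{j,-1}f(\ell).$$
First take $f(z)=u_2(-z)$ and $j=3n$, so that $\bar\partial f=\frac{i\alpha}2W(z)u_1(-z)$. Next take $f=u_1$ and $j=3n-1$. By the orthogonality of the $w^jw'$, the series may be integrated term by term. Using (10) and (4), we obtain
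$$x=i\alpha\Gamma y,\qquad y=u_1(\ell)\,\delta_0-i\alpha\Gamma x .$$
Eliminating $x$ gives (9).

If $y=0$, then $x=0$. In that case $u_1(z)$ and $u_2(-z)$ are holomorphic in $\Delta$ with zero boundary values, so $u=0$. ∎

*Proof of Theorem II.2.* Take a nonzero $u\in\mathcal K_\alpha$. By Propositions III.2 and IV.1, $\alpha$ is magic if and only if $\mu y_0=0$. Let
$$E=\ker(1-\alpha^2\Gamma^2),\qquad\widetilde E=\ker(1-\alpha^2\widetilde\Gamma^2).$$
If $\mu=0$, then $y\in E$. If $y_0=0$, then $y=SS^*y$, and (8) gives $S^*y\in\widetilde E$. So a magic $\alpha$ has the stated form.

Conversely, let $\alpha$ be real with $\mu y_0\ne0$. We show that $E=\widetilde E=0$, by an argument of Gérard and Grellier [18]. Pairing (9) with $y'\in E$ gives $y'_0=0$. Since $\Gamma y'\in E$ as well, $c^\top y'=(\Gamma y')_0=0$. By (8), $E\subset\widetilde E$.

If $y'\in\widetilde E$, then $(1-\alpha^2\Gamma^2)Sy'=\mu'\delta_0$ for some $\mu'$. Pairing with $y$ and using $(Sy')_0=0$ gives $\mu'=0$. Thus $S\widetilde E\subset E\subset\widetilde E$. The shift has no nonzero finite-dimensional invariant subspace, so $\widetilde E=0$ and $E=0$.

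The last assertion is proved in Appendix D. ∎

### B. The fully relaxed potential

Now let $W=U_0$. The inverse of $w$ is the Schwarz-Christoffel map
$$z(w)=\ell+\frac{3\ell}{B(\frac13,\frac13)}\int_0^w(1+s^3)^{-2/3}\,ds=\ell+\frac23\sum_{n\ge0}(-1)^nh_nw^{3n+1}, \tag{11}$$
where the constant is fixed by $z(-1)=0$. Changing variables in (4),
$$c_n=\frac3{2\pi}\int_{|w|<1}w^{3n}\,\overline{z'(w)}=(-1)^nh_n .$$
Conjugation by $\operatorname{diag}((-1)^n)$ fixes $\delta_0$ and turns $\Gamma$ and $-\widetilde\Gamma$ into $(h_{j+k})$ and $(h_{j+k+1})$. From now on $\Gamma$ and $\widetilde\Gamma$ denote the latter matrices; (8) and (9) still hold.

The number $(2/3)_n/n!$ is a constant multiple of $\int_0^1s^{n-1/3}(1-s)^{-2/3}ds$. Also $s^n/(3n+1)=\frac13s^{-1/3}\int_0^sx^{n-2/3}dx$. Hence, for some $C>0$,
$$h_n=\int_0^1x^n\varrho(x)\,dx,\qquad\varrho(x)=Cx^{-2/3}\int_x^1\big(s(1-s)\big)^{-2/3}ds\asymp x^{-2/3}(1-x)^{1/3}. \tag{12}$$
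The quadratic forms of $\Gamma$ and $\widetilde\Gamma$ are the integrals of $|\sum y_nx^n|^2$ against $\varrho$ and $x\varrho$. So both matrices are positive and injective, and have infinitely many positive eigenvalues.

**Proposition IV.2.** *The sequence $\alpha_n$ is strictly increasing. For $W=U_0$ and every $\alpha\ge0$, the space $\mathcal K_\alpha$ is spanned by one function $u$. We have $u_1(\ell)=0$ exactly at the $\alpha_n$ with $n$ odd, and $u_1(-\ell)=0$ exactly at the $\alpha_n$ with $n$ even. The ratio $u_1(-\ell)/u_1(\ell)$ changes sign at every $\alpha_n$.*

*Proof.* Suppose that $\Gamma y=\lambda y$ with $\lambda>0$ and $y_0=0$. Put $y'=S^*y$, so that $y=Sy'$. By (8), $\widetilde\Gamma y'=\lambda y$ and $\widetilde\Gamma y=\lambda y'$. Thus $\widetilde\Gamma(y-y')=-\lambda(y-y')$. Positivity forces $y=S^*y$, and so $y=0$.

It follows that the eigenvalues $\lambda_n=1/\alpha_{2n-1}$ of $\Gamma$ are simple, and that no eigenvector is orthogonal to $\delta_0$. Therefore
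$$\mathfrak m(\alpha):=\big\langle\delta_0,(1-\alpha^2\Gamma^2)^{-1}\delta_0\big\rangle=\sum_n\frac{b_n}{1-\alpha^2\lambda_n^2},\qquad b_n>0 .$$
This function is positive on $[0,\alpha_1)$. Between consecutive poles it increases strictly from $-\infty$ to $+\infty$.

Away from the poles, the solutions of $(1-\alpha^2\Gamma^2)y=\mu\delta_0$ form a line, on which $y_0=\mathfrak m(\alpha)\mu$. At a pole, pairing with the eigenvector gives $\mu=0$. The solutions again form a line, and the nonzero ones have $y_0\ne0$. By Propositions III.2 and IV.1, $\mathcal K_\alpha$ corresponds to this line in both cases.

By (8), $y'\in\ker(1-\alpha^2\widetilde\Gamma^2)$ exactly when $Sy'$ lies on the line. So the eigenvalues of $\widetilde\Gamma$ are simple, and they are the reciprocals of the positive zeros of $\mathfrak m$. All the claims follow. ∎

*Proof of Theorem II.3.* The description of the magic parameters and their multiplicities follows from Theorem II.2 and Propositions IV.2 and III.2.

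Evaluating (11) at $w=-1$ gives
$$\operatorname{tr}\Gamma+\operatorname{tr}\widetilde\Gamma=\sum_nh_n=\tfrac32\ell=2\pi/\sqrt3 .$$
The area of the image of (11) is $|\Delta|=\frac{4\pi}9\sum(3n+1)h_n^2$, and $|\Delta|=4\pi^2/(3\sqrt3)$. Hence
$$\operatorname{tr}\Gamma^2+2\operatorname{tr}\widetilde\Gamma^2=\sum_n(3n+1)h_n^2=\sqrt3\,\pi .$$
These are the two sums in (5). They give $h_0\le1/\alpha_1<(\sqrt3\pi)^{1/2}$. Since $h_0=2.053\ldots$ and $(\sqrt3\pi)^{1/2}=2.332\ldots$, the bounds on $\alpha_1$ follow. The limit in (5) is proved in Appendix C. ∎

## V. RIGOROUS JUSTIFICATION OF THE CHIRAL LIMIT

### A. An identity for the energy

We use a vector version of the completion of squares familiar from the theory of phase transitions [19]. Let $s(t)=2|\cos(\sqrt3t/2)|$. This function has period $p$, and in the period centered at zero it exceeds one exactly for $|t|<\ell/2$. Define odd Lipschitz functions $F$ and $G$ by
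$$F'=(s-1)_+,\qquad G'=\mathbf 1_{\{s>1\}} .$$
Then $F(t+p)=F(t)+\sigma$ for a constant $\sigma>0$, and $G(t+p)=G(t)+\ell$. For $\zeta\in\mathbb C$, put
$$s_j=s(e_j\cdot\zeta),\qquad\xi_j=(s_j-1)_+,\qquad M(\zeta)=\sum_j\xi_j\,e_j\otimes e_j .$$
Matrices carry the Frobenius norm. We prove the following in Appendix A.

**Lemma V.1.** *We have $|M|\le|V|$ everywhere. Wherever at least two of the $s_j$ are $\ge1$, we have $|M|^2\le\frac{15}{16}|V|^2$.*

For any disregistry field, $M(d):\nabla d=\sum_je_j\cdot\nabla F(e_j\cdot d)$, and $F(e_j\cdot d)-\frac\sigma p\,e_j\cdot z$ is periodic. So the integral of $M(d):\nabla d$ over $\Omega$ is $\mathcal E_*:=3\sigma|\Omega|/p$, independently of $d$. Completing the square in (2) gives
$$\mathcal E_\epsilon(d)=\mathcal E_*+\frac1{2\epsilon}\int_\Omega|\epsilon\nabla d-M(d)|^2+\big(|V(d)|^2-|M(d)|^2\big)+\nu\epsilon^2(\operatorname{curl}d)^2 . \tag{13}$$
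All three terms of the integrand are nonnegative. We prove the matching upper bound in Appendix B.

**Proposition V.2.** *There are smooth symmetric fields with $\mathcal E_\epsilon(d)\le\mathcal E_*+O(\epsilon)$.*

This proves the first assertion of Theorem II.1. It also shows that, for a relaxed family $d=d_\epsilon$, the integral in (13) is $O(\epsilon^2)$. From (2) we have in addition $\|V(d)\|_{L^2}=O(\epsilon^{1/2})$.

Evaluate $s_j$ and $\xi_j$ at $\zeta=d(z)$. Let $\Omega_j$ be the set of $z$ where $s_j\ge1$ and the other two $s_k$ are less than one. Outside the $\Omega_j$, Lemma V.1 gives $|M|^2\le15(|V|^2-|M|^2)$. So (13) implies
$$\nabla d=\epsilon^{-1}\sum_j\xi_j\mathbf 1_{\Omega_j}\,e_j\otimes e_j+O_{L^2}(1). \tag{14}$$
Both $F'(e_j\cdot d)$ and $G'(e_j\cdot d)$ vanish on $\Omega_k$ for $k\ne j$, and $\xi_j\le|V(d)|$. The chain rule therefore gives
$$\nabla F(e_j\cdot d)=\epsilon^{-1}\xi_j^2\mathbf 1_{\Omega_j}e_j+O_{L^1}(\epsilon^{1/2}),\qquad\nabla G(e_j\cdot d)=\epsilon^{-1}\xi_j\mathbf 1_{\Omega_j}e_j+O_{L^2}(1). \tag{15}$$

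### B. Convergence to the triangular pattern

Let $P(\zeta)=\sum_jG(e_j\cdot\zeta)$, a bounded periodic Lipschitz function. At every zero $\zeta\in\pm\ell+\Lambda$ of $V$,
$$\frac\ell\sigma F(e_j\cdot\zeta)=G(e_j\cdot\zeta)\in\ell(\mathbb Z+\tfrac12),\qquad\zeta=\sum_jG(e_j\cdot\zeta)\,e_j,\qquad P(\zeta)=\mp\frac\ell2 . \tag{16}$$
This is checked directly at $\zeta=\ell$. It extends to the other zeros by oddness and translation, using $\sum e_j=0$ and $\sum e_j\otimes e_j=\frac32I$. With $\Theta_0(t)=\ell(\lfloor t/p\rfloor+\frac12)$, we have in the same way
$$d_0=\sum_j\Theta_0(e_j\cdot z)\,e_j,\qquad P(d_0)=\sum_j\Theta_0(e_j\cdot z). \tag{17}$$

*Proof that $d_\epsilon\to d_0$.* The periodic functions $F(e_j\cdot d)-\frac\sigma p\,e_j\cdot z$ have bounded means. By (15), their gradients are bounded in $L^1$. Any sequence $\epsilon\to0$ therefore has a subsequence along which each $F(e_j\cdot d)$ converges in $L^1_{loc}$ and almost everywhere. We may also assume that $V(d)\to0$ almost everywhere.

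We have $|d|\le C\big(1+\sum_j|F(e_j\cdot d)|\big)$, and by (16) a zero of $V$ is determined by the three values of $F$. So $d$ converges, almost everywhere and in $L^1_{loc}$, to a field $d_*$ with $V(d_*)=0$.

By (15), the distributional gradient of $F(e_j\cdot d_*)$ is a nonnegative multiple of $e_j$. This function is thus a nondecreasing function of $e_j\cdot z$ alone. It takes values in $\sigma(\mathbb Z+\frac12)$ and gains $\sigma$ over each period $p$. Hence, for some real numbers $t_j$,
$$G(e_j\cdot d_*)=\Theta_0(e_j\cdot z-t_j).$$

Put $\eta_j=(e_j\cdot z-t_j)/p$. The sum $\eta=\sum_j\eta_j=-\sum_jt_j/p$ is constant, and
$$P(d_*)/\ell=\eta+\tfrac32-\sum_j\{\eta_j\},$$
where braces denote the fractional part. The last sum takes every value in $(0,3)\cap(\eta+\mathbb Z)$ on a set of positive measure. Since $P(d_*)/\ell=\pm\frac12$, this forces $\eta=0$. Finally, the mean of $d_*-z$ is $-\frac23\sum_jt_je_j$, and it vanishes. These two conditions give $t_j=0$ for all $j$. So $d_*=d_0$, and the whole family converges. ∎

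### C. Convergence of the Hamiltonian

We remove the vector potential by a non-unitary gauge transformation, as Kang and Vafek did in the chiral case [15]. Let $\phi_\epsilon$ be the periodic function with mean zero such that $\bar\partial\phi_\epsilon=\beta\ell^{-1}\partial\bar d_\epsilon$.

**Lemma V.3.** *For all $a,b\in\mathbb R$ and $q<\infty$, we have $e^{a\phi_\epsilon+b\bar\phi_\epsilon}\to e^{(a+b)\phi_0}$ in $L^q(\Omega)$.*

*Proof.* For the linear map $d(z)=(e_j\cdot z)e_j$, we have $2\partial\bar d=\bar e_j^2=e_j$. For a real function, $2\bar\partial$ is the gradient. So (14) and (15) give
$$\partial\bar d_\epsilon-\bar\partial P(d_\epsilon)=O_{L^2}(1).$$
In the same way, (17) gives $\partial\bar d_0=\bar\partial P(d_0)$ in the sense of distributions.

Let $\tau_\epsilon=\phi_\epsilon-\beta\ell^{-1}P(d_\epsilon)$. Then $\bar\partial\tau_\epsilon$ is bounded in $L^2$ and tends to zero as a distribution. The mean of $\tau_\epsilon$ also tends to zero. Thus $\tau_\epsilon$ is bounded in $H^1$ and tends to zero in $L^2$. By Trudinger's inequality [20], $e^{C|\tau_\epsilon|}$ is bounded in $L^1$ for every $C$. Since $\beta\ell^{-1}P(d_\epsilon)$ is uniformly bounded and converges to $\phi_0$ in measure, the lemma follows. ∎

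*Proof of Theorem II.1, concluded.* Write $\phi=\phi_\epsilon$ and $\mathcal G_\epsilon=\operatorname{diag}(e^\phi,e^{-\phi},e^{-\bar\phi},e^{\bar\phi})$. A direct calculation gives $H_\epsilon^\alpha=\mathcal G_\epsilon^\dagger\widetilde H_\epsilon\mathcal G_\epsilon$. Here $\widetilde H_\epsilon$ is (3) with $A=0$, with $U(\pm d)$ replaced by $e^{\pm2\phi}U(\pm d)$, and with $V(d)$ replaced by $e^{\phi-\bar\phi}V(d)$. Therefore
$$(H_\epsilon^\alpha-i)^{-1}=\mathcal G_\epsilon^{-1}\,T_\epsilon^{-1}\,(\mathcal G_\epsilon^\dagger)^{-1},\qquad T_\epsilon=\widetilde H_\epsilon-i(\mathcal G_\epsilon\mathcal G_\epsilon^\dagger)^{-1}. \tag{18}$$
The same formula holds for $H_0^\alpha$, with $\widetilde H_0=H_{U_0}^{e^{-\beta}\alpha}$. By Lemma V.3 and the convergence of $d_\epsilon$, the zeroth order coefficients of $T_\epsilon$ converge to those of $T_0$ in $L^2$, and $\mathcal G_\epsilon^{-1}\to\mathcal G_0^{-1}$ in $L^4$.

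On the torus, $H^{1/2}\subset L^4$. Hence $T_\epsilon\to T_0$ in norm as maps $H^{1/2}\to H^{-1/2}$. Likewise $\mathcal G_\epsilon^{-1}\to\mathcal G_0^{-1}$ in norm as maps $H^{1/2}\to L^2$, and their adjoints converge as maps $L^2\to H^{-1/2}$.

The operator $T_0$ is a compact perturbation of an invertible Dirac operator. It is injective, since $\operatorname{Im}\langle\psi,T_0\psi\rangle=-\|\mathcal G_0^{-1}\psi\|^2$. So it is invertible. After conjugation by $e^{ik\cdot z}$ it acts between fixed spaces and depends continuously on $(k,\alpha)$, so its inverse is bounded on compact parameter sets. Thus each factor in (18) converges in norm, uniformly in $k$ and bounded $\alpha$. ∎

## APPENDIX A: PROOF OF LEMMA V.1

Let $z_j=e^{-iq_j\cdot\zeta}$. Then $V=z_1+z_2+z_3$ and $s_j=|V-z_j|$. Put $\tau=|V|^2$. Expanding the squares, and using $\prod_j(V-z_j)=z_1z_2z_3(\tau-1)$, we get
$$\tau=s_1^2+s_2^2+s_3^2-3,\qquad(1-\tau)^2=s_1^2s_2^2s_3^2 . \tag{A1}$$
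We also have $0\le\xi_j\le1$ and $|M|^2=\sum_j\xi_j^2+\frac12\sum_{j<k}\xi_j\xi_k$.

If at most one $s_j$ is $\ge1$, then $|M|=\max_j\xi_j\le|V|$ by the triangle inequality.

If all three are $\ge1$, then $\tau=\sum_j(2\xi_j+\xi_j^2)\ge3\sum_j\xi_j^2\ge2|M|^2$.

Suppose finally that $s_1,s_2\ge1>s_3$. Write $s_1^2=1+a$ and $s_2^2=1+b$. Eliminating $s_3$ from (A1) gives
$$\tau\,(3+a+b+ab)=\tau^2+ab+a^2(1+b)+b^2(1+a).$$
The factor $3+a+b+ab$ is at most $(3+a)(1+b)$, and at most $(3+b)(1+a)$. Therefore
$$\tau\ge\frac{a^2}{3+a}+\frac{b^2}{3+b}.$$
Since $a=\xi_1(2+\xi_1)$, we have $3a^2-4\xi_1^2(3+a)=\xi_1^3(4-\xi_1)\ge0$, and similarly for $b$. So $\tau\ge\frac43(\xi_1^2+\xi_2^2)$. On the other hand $|M|^2\le\frac54(\xi_1^2+\xi_2^2)$, which gives $|M|^2\le\frac{15}{16}\tau$. ∎

## APPENDIX B: PROOF OF PROPOSITION V.2

We superpose three trains of walls, an ansatz used in the physics literature [21, 22]. Let $f$ solve $f'=F'(f)$ with $f(0)=0$. It is smooth and odd, and increases from $-\ell/2$ to $\ell/2$. Both $f$ and $f'$ approach their limits exponentially. Set
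$$\Theta_\epsilon(t)=\lim_{N\to\infty}\sum_{|n|\le N}f\Big(\frac{t-np}\epsilon\Big),\qquad d(z)=\sum_j\Theta_\epsilon(e_j\cdot z)\,e_j .$$
The function $\Theta_\epsilon$ is odd and $\Theta_\epsilon(t+p)=\Theta_\epsilon(t)+\ell$. So $d$ is a smooth symmetric disregistry field, and $\operatorname{curl}d=0$.

Let $z$ be at distance $r$ from $\Lambda$. By symmetry we may assume that the nearest side of the triangular tiling is the segment from $0$ to $a_1+a_2=4\pi i/3$. Every other line of the tiling is then at distance at least $r/C$ from $z$. Hence, up to errors $O(e^{-r/C\epsilon})$, the quantities $d$ and $\epsilon\nabla d$ agree with those of the single wall
$$\hat d(z)=f(\operatorname{Re}z/\epsilon)+2\pi i/3 .$$
At $\zeta=\hat d$ we have $\xi_2=\xi_3=0$ and $|V|=2\cos(\sqrt3f/2)-1=F'(f)=\xi_1$. Thus $\epsilon\nabla\hat d=M(\hat d)$ and $|M(\hat d)|=|V(\hat d)|$.

Since $M$ and $V$ are bounded and Lipschitz, the integrand in (13) is $O(e^{-r/C\epsilon})$. Its integral is therefore $O(\epsilon^2)$. ∎

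## APPENDIX C: GROWTH OF THE MAGIC PARAMETERS

Asymptotics of this type for Hankel moment matrices go back to Widom [23]. We give a direct proof. Let $N(T)$ be the number of eigenvalues of $\widetilde\Gamma$ exceeding $e^{-T}$. By interlacing, it suffices to show that $N(T)\sim3T^2/(2\pi^2)$.

Substitute $x=\tanh(t/2)$. By (12), the density $\tilde\varrho=x\varrho$ is at most $Ce^{-t/3}$ for $t>0$, and at least $C^{-1}e^{-t/3}$ for $t\ge1$. Let $\Phi(t)=-\log\tanh^2(t/2)$. This function is even, positive, and decreasing in $|t|$, and $\int_{\mathbb R}\Phi=\pi^2$. We have
$$\Big(\frac{x-x'}{1-xx'}\Big)^2=e^{-\Phi(t-t')}. \tag{C1}$$

*Upper bound.* Given $t_1,\dots,t_n\in\mathbb R$, let $b$ be the Blaschke product with zeros $\tanh(t_j/2)$. Its multiples form a subspace of codimension $n$ in the Hardy space $H^2$ of the disc. We apply the min-max principle on this subspace, together with Hilbert's inequality $\int_0^1|g|^2\le\pi\|g\|_{H^2}^2$. This gives
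$$\lambda_{n+1}(\widetilde\Gamma)\le C\sup_{t>0}\exp\Big(-\frac t3-\sum_j\Phi(t-t_j)\Big).$$

Fix $0<\delta<1$. Choose $R$ so that $\Phi_R=\min(\Phi,R)\mathbf 1_{[-R,R]}$ has integral at least $(1-\delta)\pi^2$. Let $\mathsf n(t)=\pi^{-2}(T-t/3)_+$, and define the $t_j$ by $\int_{-R}^{t_j}\mathsf n=j$. Their number is $n\le3(T+R/3)^2/(2\pi^2)$.

On each subinterval of $[-R,\infty)$, the number of points $t_j$ differs from the integral of $\mathsf n$ by at most one. Since $\mathsf n$ is convex and $\Phi_R$ is even, for $t>0$ we obtain
$$\sum_j\Phi(t-t_j)\ge(\Phi_R*\mathsf n)(t)-R\ge(1-\delta)(T-t/3)_+-R .$$
Hence $\lambda_{n+1}(\widetilde\Gamma)\le Ce^Re^{-(1-\delta)T}$. As $\delta$ is arbitrary,
$$\limsup_{T\to\infty}N(T)/T^2\le3/(2\pi^2). \tag{C2}$$

*Lower bound.* The matrix $\widetilde\Gamma$ has the same nonzero eigenvalues as the trace class operator on $L^2(0,1)$ with kernel $\sqrt{\tilde\varrho(x)\tilde\varrho(x')}/(1-xx')$. Fredholm's expansion, Cauchy's determinant formula and (C1) give
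$$\det(1+e^T\widetilde\Gamma)=\sum_{n\ge0}\frac1{n!}\int_{(0,\infty)^n}\prod_i\frac{e^T\tilde\varrho}{2}(t_i)\;e^{-\sum_{i<j}\Phi(t_i-t_j)}\,dt .$$
Restrict all the integrals to $I=[1,3T]$. The result is $e^{\int_I\mathsf n}$ times an expectation for the Poisson process on $I$ with intensity $\mathsf n$. By Jensen's inequality,
$$\log\det(1+e^T\widetilde\Gamma)\ge\int_I\mathsf n\log\frac{e^T\tilde\varrho}{2\mathsf n}-\frac12\iint_{I\times I}\Phi(t-t')\,\mathsf n(t)\,\mathsf n(t').$$
The first term is at least $\pi^2\int_I\mathsf n^2-O(T^2\log T)$. By Young's inequality, the double integral is at most $\pi^2\int_I\mathsf n^2$. Therefore
$$\log\det(1+e^T\widetilde\Gamma)\ge\frac{T^3}{2\pi^2}-O(T^2\log T).$$

On the other hand, by (C2),
$$\log\det(1+e^T\widetilde\Gamma)=\int_{\mathbb R}\frac{N(t)\,dt}{1+e^{t-T}}=\int_0^TN(t)\,dt+O(T^2).$$
Together with (C2), this gives $\int_0^TN\sim T^3/(2\pi^2)$. Since $N$ is nondecreasing, $N(T)\sim3T^2/(2\pi^2)$. ∎

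## APPENDIX D: POTENTIALS WITH PRESCRIBED MAGIC ANGLES

A domain potential is determined by its restriction to $\Delta$. This can be any bounded function with $W(\rho z)=W(z)$ and $W(\bar z)=\overline{W(z)}$. For $N=0$, take a nonzero smooth real function which is radial about $\ell$, is supported in $\Delta$, and has integral zero. By the mean value property, all $c_n$ vanish.

For $N\ge1$ we use a finite rank case of the inverse spectral constructions in [18, 24]. Let $R=\operatorname{diag}(1/t_1,1/t_3,\dots)$. The numbers $t_2^{-2},t_4^{-2},\dots$, followed by $0$ if $N$ is odd, strictly interlace the eigenvalues of $R^2$. So they are the eigenvalues of $R^2-bb^\top$ for a real vector $b$ with no zero entry. Put
$$\widetilde R=(R^2-bb^\top)^{1/2},\qquad X=\widetilde RR^{-1},\qquad q=R^{-1}b .$$
Then $X^\top X=I-qq^\top$ and $XR=RX^\top=\widetilde R$. The contraction $X$ is similar to $Y=R^{-1/2}\widetilde RR^{-1/2}\ge0$, so its eigenvalues lie in $[0,1]$.

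The value $1$ does not occur. Indeed, if $Ry=\widetilde Ry$, then $(b^\top y)^2=|Ry|^2-|\widetilde Ry|^2=0$, and so $(R-\widetilde R)Ry=bb^\top y=0$. Thus $\ker(R-\widetilde R)$ is invariant under $R$ and orthogonal to the cyclic vector $b$. It is therefore zero.

It follows that $X^j\to0$. By telescoping, $Jy=(q^\top X^jy)_{j\ge0}$ is an isometry, and $S^*J=JX$. The matrix $\Gamma=JRJ^*$ is Hankel, with entries
$$c_j=q^\top X^jRq=q^\top R^{1/2}Y^jR^{1/2}q=\sum_i\mu_i\,r_i^{\,j},\qquad\mu_i\ge0,\quad0\le r_i<1 .$$
Its shift is $\widetilde\Gamma=J\widetilde RJ^*$. So the nonzero eigenvalues of $\Gamma$ and $\widetilde\Gamma$ are together $1/t_1,\dots,1/t_N$.

For each $i$, let $z_i\in\Delta$ be the real point with $w(z_i)^3=r_i$. Take a smooth real function, radial about $z_i$ and supported in $\Delta$, with integral $2\pi\mu_i/(3w'(z_i))$. Let $W$ on $\Delta$ be the sum of these functions and their rotations by $\rho$ and $\rho^2$. The function $w^{3j}w'$ is holomorphic and invariant under $\rho$. By the mean value property, (4) gives exactly the numbers $c_j$ above. The first part of Theorem II.2 completes the proof. ∎

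## REFERENCES

1. R. Bistritzer and A. H. MacDonald, Moiré bands in twisted double-layer graphene, Proc. Natl. Acad. Sci. **108**, 12233 (2011).
2. G. Tarnopolsky, A. J. Kruchkov and A. Vishwanath, Origin of magic angles in twisted bilayer graphene, Phys. Rev. Lett. **122**, 106405 (2019).
3. N. N. T. Nam and M. Koshino, Lattice relaxation and energy band modulation in twisted bilayer graphene, Phys. Rev. B **96**, 075311 (2017).
4. H. Yoo et al., Atomic and electronic reconstruction at the van der Waals interface in twisted bilayer graphene, Nat. Mater. **18**, 448 (2019).
5. A. B. Watson and M. Luskin, Existence of the first magic angle for the chiral model of bilayer graphene, J. Math. Phys. **62**, 091502 (2021).
6. S. Becker, M. Embree, J. Wittsten and M. Zworski, Mathematics of magic angles in a model of twisted bilayer graphene, Probab. Math. Phys. **3**, 69 (2022).
7. S. Becker, T. Humbert and M. Zworski, Integrability in the chiral model of magic angles, arXiv:2208.01620.
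8. S. Becker, T. Humbert and M. Zworski, Fine structure of flat bands in a chiral model of magic angles, arXiv:2208.01628.
9. S. Becker, T. Humbert and M. Zworski, Degenerate flat bands in twisted bilayer graphene, arXiv:2306.02909.
10. S. Becker, S. Quinn, Z. Tao, A. B. Watson and M. Yang, Dirac cones and magic angles in the Bistritzer-MacDonald TBG Hamiltonian, arXiv:2407.06316.
11. M. Zworski, Mathematical results on the chiral model of twisted bilayer graphene, with an appendix by M. Yang and Z. Tao, arXiv:2310.20642.
12. S. Dyatlov, H. Zeng and M. Zworski, WKB structure in a scalar model of flat bands, arXiv:2508.18021.
13. L. Balents, General continuum model for twisted bilayer graphene and arbitrary smooth deformations, SciPost Phys. **7**, 048 (2019).
14. M. Koshino and N. N. T. Nam, Effective continuum model for relaxed twisted bilayer graphene and moiré electron-phonon interaction, Phys. Rev. B **101**, 195425 (2020).
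15. J. Kang and O. Vafek, Pseudo-magnetic fields, particle-hole asymmetry, and microscopic effective continuum Hamiltonians of twisted bilayer graphene, arXiv:2208.05953.
16. T. Kong, M. Luskin and A. B. Watson, Continuum limit for strained and relaxed twisted bilayer graphene, arXiv:2612.15626.
17. P. Cazeaux, D. Clark, R. Engelke, P. Kim and M. Luskin, Relaxation and domain wall structure of bilayer moiré systems, J. Elasticity **154**, 443 (2023).
18. P. Gérard and S. Grellier, Inverse spectral problems for compact Hankel operators, J. Inst. Math. Jussieu **13**, 273 (2014).
19. L. Modica, The gradient theory of phase transitions and the minimal interface criterion, Arch. Rational Mech. Anal. **98**, 123 (1987).
20. N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, J. Math. Mech. **17**, 473 (1967).
21. H. Ochoa, Moiré-pattern fluctuations and electron-phason coupling in twisted bilayer graphene, arXiv:1905.10850.
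22. C. De Beule et al., Theory for lattice relaxation in marginally twisted bilayers, arXiv:2503.19162.
23. H. Widom, Hankel matrices, Trans. Amer. Math. Soc. **121**, 1 (1966).
24. A. V. Megretskii, V. V. Peller and S. R. Treil, The inverse spectral problem for self-adjoint Hankel operators, Acta Math. **174**, 241 (1995).
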